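\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\E{\mathbb E}
\newcommand\Pp{\mathbb P}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\cU{\mathcal U}
\newcommand\eps{\varepsilon}
\newcommand\one{\mathbf 1}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand\step[1]{\smallskip\noindent{\sl Step #1.}}

\begin{document}

\title[Sharp spectral gap and growth-fragmentation]{Sharp spectral gap estimates for renewal and growth-fragmentation equations in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

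\begin{abstract}
This paper has an abstract part and an applied part.

(1) We prove a quantified Krein-Rutman theorem for renewal equations on a bounded metric space of birth states. No compactness, regularization or Doeblin minorization is assumed. We ask instead that inheritance be contracting and that the noise of one life cycle satisfy a Poincar\'e inequality. The spectral gap is then comparable to the asymptotic variance of the generation times.

(2) We apply this to growth-fragmentation operators $\Lambda=\cA+\cB$, where $\cA$ is the birth term, for cells with a bounded size and any finite or infinite number of internal variables. Let $\lambda(s)$ be the Malthus exponent of $\cB+e^s\cA$. If $\lambda''(0)=0$, some solutions oscillate forever. Otherwise all solutions converge to the stable profile, in the flat norm, at an exponential rate comparable to $\lambda''(0)$, with constants independent of the dimension. For finite dimensional noise with density bounded below, the rate is $(2\pi^2+o(1))\,\lambda''(0)$ as $\lambda''(0)\to0$, uniformly over the models.
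\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the speed at which a structured population forgets its initial state, and we show that it can be read from a family of real principal eigenvalues.

\subsection{Spectral gap of positive semigroups}
Let $\Lambda=\cA+\cB$ generate a positive semigroup $S_\Lambda$, where $\cB$ describes growth and losses and $\cA$ describes births. Krein-Rutman theory aims at the convergence
\begin{equation}\label{eq:AEG}
e^{-\lambda t}S_\Lambda(t)f_0\ \longrightarrow\ \langle f_0,\phi\rangle f_\infty ,
\end{equation}
where $\lambda$ is the Malthus exponent. There are two basic problems:

\smallskip
$\bullet$ decide whether \eqref{eq:AEG} holds with an exponential rate;

$\bullet$ evaluate the best rate, that is, the spectral gap.

\smallskip
Mischler and Scher \cite{MS} derive exponential convergence from the regularizing effect of the iterated convolutions $(\cA S_\cB)^{(*n)}$, and they bound the gap explicitly for two particular growth-fragmentation equations. Feynman-Kac formulas \cite{BW} and Harris theorems \cite{BCGM,CGY,FGM} have since covered much larger classes of coefficients, the latter with constructive lower bounds on the gap. Models with several variables are treated in \cite{Do,Ma,RT}, and general renewal equations with a regularizing kernel in \cite{FDG}. Weak distances have been used in \cite{FP}, for non-expansion, and in \cite{DFGM}, for exponential convergence with one variable and a non-increasing speed.

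Compactness and minorization arguments have two limitations. They require the dynamics to spread mass in every direction of the state space, which may be false when there are several variables. Moreover, they do not come with a matching upper bound on the gap. In this paper we remove both limitations for a large class of models, by means of the number
\begin{equation}\label{def:D}
D:=\lambda''(0),\qquad \lambda(s):=\hbox{Malthus exponent of }\ \cB+e^s\cA .
\end{equation}

The following heuristic explains its role. Since $e^{2\pi i}=1$, an analytic continuation of $\lambda(s)$ to $s=2\pi i$ should be an eigenvalue of $\Lambda$, with real part close to $\lambda-2\pi^2D$. For the age structured equation this is a classical approximation of the second root of Lotka's equation \cite{Co}. For particular models of cell size control, corresponding laws were obtained by Jafarpour \cite{Ja} and by Hein and Jafarpour \cite{HJ} through simulations and explicit computations. The main difficulty is to prove that no mode of higher frequency decays more slowly. This is false in general, see Remark~\ref{rem:abs}.

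\subsection{Growth-fragmentation equations}
We fix $L\ge2$ and $\theta\in(0,1)$. A cell has a size $x\in[x_*,1)$, with $x_*\ge1/L$, and an internal state $\xi\in\Xi$. On $E:=[x_*,1)\times\Xi$ we consider
\begin{equation}\label{eq:GF}
\partial_tf=\cA f+\cB f,\qquad \cB f:=-\partial_x(vf)-\mathrm{div}_\xi(wf)-(K+\delta)f,
\end{equation}
\[
\langle\cA f,\psi\rangle:=2\int_E\int_H K(x,\xi)\,\psi\bigl(q(\eta)x,\,G(x,\xi,\eta)\bigr)\,\wp(d\eta)\,f(dx,d\xi).
\]
Here $(v,w)$ is the growth field, $K$ the division rate and $\delta$ the death rate. A daughter chosen at random receives the fraction $q$ of the size and the internal state $G$, both depending on a noise $\eta$ of law $\wp$. The semigroup $S_\Lambda$ acts on finite measures. It is defined by the Dyson-Phillips series, that is, by following characteristics and summing over generations, which makes sense in any dimension. We assume the following.

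\begin{itemize}
\item[\bf(A1)] $\Xi$ is a closed subset of a separable Banach space, of diameter at most $L$. The functions $v,w,\delta$ are bounded by $L$ and $L$-Lipschitz, with $v\ge1/L$ and $\delta\ge0$. The solution $x'\mapsto\xi(x';x,\xi)$ of $d\xi/dx=w/v$ issued from $(x,\xi)\in E$ exists in $\Xi$ for $x\le x'<1$.
\item[\bf(A2)] $K=v\,\beta(x)\,(1+\alpha(x,\xi))$, where $\beta:[x_*,1)\to\R_+$ is non-decreasing and not integrable. The function $\alpha\ge0$ is bounded by $L$ and $L$-Lipschitz, and $\beta\alpha$ is bounded by $L$ and $L$-Lipschitz in $\xi$. We set $x_1:=\inf\{\beta>0\}$.
\item[\bf(A3)] $\wp$ is a probability with full support on a complete separable metric space $H$. It satisfies the Poincar\'e inequality $\|h-\wp(h)\|_{L^2}\le L\|\nabla h\|_{L^2}$ for bounded Lipschitz $h$. The maps $q:H\to[x_*/x_1,\theta]$ and $G:E\times H\to\Xi$ are $L$-Lipschitz.
\item[\bf(A4)] If $x\le\sup q$ and $x'\ge\max(x,x_1)$, the mother-to-daughter map $\xi\mapsto G(x',\xi(x';x,\xi),\eta)$ is $\theta$-Lipschitz.
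\end{itemize}
The space $H$ may be a point, a cube of any dimension, or a Gaussian space. For the exact asymptotics we will also use:
\begin{itemize}
\item[\bf(A5)] $\beta(x)\exp(-\int_{x_*}^x\beta)\ge1/L$ on $(x_1,1)$, and $\wp$ is the Lebesgue measure on $[0,1]^j$ for some $0\le j\le L$.
\end{itemize}

\subsubsection{\bf Example 1. Equal mitosis}
Take $\Xi$ and $H$ reduced to a point, $q=1/2$ and $x_1\ge1/2$. This is the setting of Diekmann, Heijmans and Thieme \cite{DHT}. Criterion (c) below reduces to their condition $v(x)\not\equiv2v(x/2)$ on $[x_1,1)$.

\subsubsection{\bf Example 2. Heritable traits}
Take $w=0$ and a speed $v(x,\xi)$ depending on a vector of traits, which is passed on through a random contraction $G$. The law of $G$ may be singular.

\subsubsection{\bf Example 3. Ancestral memory}
Take $\Xi=[0,1]^{\mathbb N}$ with the norm $\sum2^{-k}|\xi_k|$, $w=0$ and $G=(x,\xi_1,\xi_2,\dots)$. The rates then depend on the division sizes of all the ancestors. The solutions issued from $\xi=(0,0,\dots)$ and $\xi=(1,1,\dots)$ remain mutually singular at all times, so that \eqref{eq:AEG} is false in total variation.

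\subsubsection{\bf Main result}
Let $\|f\|_\flat:=\sup\{|\langle f,\psi\rangle|:\ |\psi|\le1,\ \Lip\psi\le1\}$ be the flat norm. A \emph{cycle} is a finite line of descent, with division sizes in $[x_1,1]$, which comes back to its first birth state.

\begin{theo}\label{th:GF}
Assume {\bf(A1)}--{\bf(A4)}. The number $D\ge0$ in \eqref{def:D} is well defined, and there exist a positive function $\phi$ and a positive measure $f_\infty$ with the following properties. Let $\gamma$ be the supremum of the $a\ge0$ such that
\[
\mathcal E(t):=\sup_{\|f_0\|_{TV}\le1}\bigl\|e^{-\lambda t}S_\Lambda(t)f_0-\langle f_0,\phi\rangle f_\infty\bigr\|_\flat=O(e^{-at}).
\]
\begin{itemize}
\item[\bf(1)] The following are equivalent: {\rm(a)} $D>0$; {\rm(b)} $s\mapsto\lambda(s)$ is not affine; {\rm(c)} two cycles have different mean generation times; {\rm(d)} $e^{-\lambda t}S_\Lambda(t)f_0$ converges in flat norm for every $f_0$; {\rm(e)} $\gamma>0$.
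\item[\bf(2)] There are $c,C>0$, depending only on $L$ and $\theta$, such that
\[
c\,D\le\min(\gamma,1)\le C\,D .
\]
If $D>0$, then $\mathcal E(t)\le CD^{-2}e^{-cDt}$ for all $t\ge0$.
\item[\bf(3)] Assume also {\bf(A5)}. For every $\eps>0$ there is $D_\eps>0$, depending only on $\eps$, $L$ and $\theta$, such that
\[
|\gamma-2\pi^2D|\le\eps D\qquad\hbox{whenever } D\le D_\eps .
\]
\end{itemize}
\end{theo}

We comment on the statement. The constants in (2) involve neither the dimension of $\Xi$ nor that of $H$. In (3) no one-parameter family of models is prescribed, and the noise need not be small. Every eigenvalue $z\ne\lambda$ of $\Lambda$ in the space of measures, and thus in $L^1$, satisfies $\re z\le\lambda-\gamma$. By Example 3, the flat norm cannot be replaced by total variation. On the other hand, sizes are bounded here, so Theorem~\ref{th:GF} does not contain the results of \cite{MS,BW,BCGM,CGY} on $(0,\infty)$.

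The proof uses several known tools: Gordin's martingale decomposition \cite{Go}, frequency dependent norms as in Dolgopyat \cite{Dol}, couplings as in \cite{BFG,CCKR}, and a perturbation argument of Keller-Liverani type \cite{KL}. Its core is a high frequency estimate, whose closest predecessor is due to Dolgopyat and Hafouta \cite{DH}, building on \cite{DS}. They bound characteristic functions in terms of the variance for H\"older and Lipschitz functionals of Markov chains on a compact manifold, with transition densities bounded above and below. Our chains may have mutually singular transition laws and infinite memory. We replace ellipticity by a winding argument (Lemma~\ref{lem:wind}). A complex martingale which loses little energy rarely turns around the origin, and the Poincar\'e inequality converts this fact into a bound on the variance.

The abstract theorem is stated in Section~\ref{sec:abs}. High frequencies are treated in Section~\ref{sec:high} and bounded frequencies in Section~\ref{sec:bdd}. Section~\ref{sec:map} returns to the time variable, and Section~\ref{sec:GF} proves Theorem~\ref{th:GF}.

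\section{A quantified Krein-Rutman theorem in an abstract setting}\label{sec:abs}

\subsection{Notation and definitions}
The letters $c,C>0$ and $\rho\in(\theta,1)$ denote constants which depend only on $L$ and $\theta$ and may change from line to line. We write $\langle b\rangle=1+|b|$. For a function $h$ on a metric space, $|\nabla h|(\omega):=\limsup_{\omega'\to\omega}|h(\omega')-h(\omega)|/\mathrm{dist}(\omega,\omega')$, with value $0$ at isolated points.

Let $(Y,d)$ and $\Omega$ be complete separable metric spaces, with $\mathrm{diam}\,Y\le1$, and let $\nu$ be a probability with full support on $\Omega$. The space $\Lip(Y)$ carries the norm $\|u\|=\|u\|_\infty+\Lip u$. An individual born in the state $y$ has on average $g(y,\omega)\nu(d\omega)$ children at age $\tau(y,\omega)$, born in the state $F(y,\omega)$. These three maps are Borel. Given $Y_0$ and $\omega_1,\omega_2,\dots$, we set
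\[
Y_k:=F(Y_{k-1},\omega_k),\qquad T_n:=\sum_{k=1}^n\tau(Y_{k-1},\omega_k).
\]
A cycle is such a sequence with $Y_n=Y_0$, and its mean is $T_n/n$. We assume:
\begin{itemize}
\item[\bf(H1)] $F$ is $\theta$-Lipschitz in $y$.
\item[\bf(H2)] $0\le\tau\le L$, $1/L\le g\le L$, and $T_n\ge n/L-L$ along every sequence. The functions $\tau$ and $\log g$ are $L$-Lipschitz in $y$, while $\tau$ and $F$ are $L$-Lipschitz in $\omega$.
\item[\bf(H3)] With $p=2$, every bounded Lipschitz function $h$ on $\Omega$ satisfies
\begin{equation}\label{eq:PI}
\|h-\nu(h)\|_{L^2(\nu)}\le L\,\|\nabla h\|_{L^p(\nu)}.
\end{equation}
\end{itemize}
For the exact constant we use the stronger assumption:
\begin{itemize}
\item[\bf(H4)] \eqref{eq:PI} holds with $p=2-1/L$, and every ball of radius $r\le1$ has $\nu$-measure at least $r^L/L$.
\end{itemize}

An \emph{observable} is a Borel function $\psi$ on $[0,L]\times Y\times\Omega$ which is bounded by $1$ and $1$-Lipschitz in $(t,y)$. We associate to it the renewal equation
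\begin{equation}\label{eq:ren}
U=\Psi+\cK U,\qquad \Psi(t,y):=\int\psi(t,y,\omega)\,\one_{0\le t<\tau(y,\omega)}\,\nu(d\omega),
\end{equation}
where $\cK$ and its Laplace transform $\cL_z$ are given by
\[
\cK U(t,y):=\int g\,U(t-\tau,F)\,d\nu,\qquad \cL_zu(y):=\int g\,e^{-z\tau}u(F)\,d\nu .
\]
By {\bf(H2)} the series $\cU:=\sum_{n\ge0}\cK^n$ is locally finite on functions supported in a half-line $t\ge t_0$. Thus $U_\psi:=\cU\Psi$ is the unique locally bounded solution of \eqref{eq:ren} vanishing for $t<0$.

\subsection{First eigenelements and the typical lineage}
Let $z\in\R$ and $y_0\in Y$. The positive functions with $u(y_0)=1$ and $\Lip(\log u)\le L(1+|z|)/(1-\theta)$ form a convex set, which is compact and metrizable for pointwise convergence. The continuous map $u\mapsto\cL_zu/\cL_zu(y_0)$ preserves it. The Schauder-Tychonoff theorem gives a positive eigenfunction, whose eigenvalue is $r(z)=\lim\|\cL_z^n1\|_\infty^{1/n}$. By {\bf(H2)}, the slopes of $\log r$ lie in $[-L,-1/L]$. Hence the equation
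\[
e^s\,r(\lambda(s))=1
\]
defines $\lambda(s)$. We set $\lambda:=\lambda(0)$ and call $\phi$ the corresponding eigenfunction, so that $|\lambda|+\|\log\phi\|\le C$.

The function $\tilde g(y,\omega):=g\,e^{-\lambda\tau}\phi(F)/\phi(y)$ is a probability density in $\omega$. Let $\Pp_y$ be the law under which $Y_0=y$ and $(\omega_1,\dots,\omega_n)$ has density $\prod_k\tilde g(Y_{k-1},\omega_k)$ with respect to $\nu^{\otimes n}$. Set $Pu(y):=\E_yu(Y_1)$. Since $\log\tilde g$ is bounded and Lipschitz in $y$, {\bf(H1)} gives the following distortion property.
\begin{itemize}
\item[\bf(D)] Changing $y$, or one coordinate $\omega_j$, multiplies this density by a factor in $[1/C,C]$, uniformly in $n$.
\end{itemize}

\begin{lem}\label{lem:coup}
There is a Markovian coupling of $\Pp_y$ and $\Pp_{y'}$ such that
\[
\E\,d(Y_k,Y_k')+\Pp(\omega_{k+1}\ne\omega'_{k+1})\le C\rho^kd(y,y').
\]
Hence $P$ has a unique invariant probability $\mu$, and $\|P^k-\Pi\|\le C\rho^k$ on $\Lip(Y)$, where $\Pi u:=\mu(u)$.
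\end{lem}

\begin{proof}
Let $C_0\ge1$ bound the Lipschitz constant of $\log\tilde g$ in $y$, and use the maximal coupling at each step. Two chains at distance $d$ pick the same noise with probability at least $e^{-C_0d}$. With $W(d):=1-\exp(-2C_0d/(1-\theta))$, the expected value of $W$ after one step is at most
\[
e^{-C_0d}\,W(\theta d)+1-e^{-C_0d}=W\bigl(\tfrac{1+\theta}2d\bigr)\le\rho\,W(d),\qquad 0\le d\le1 .
\]
This proves the first claim. It gives $\Lip P^ku\le C\rho^k\Lip u$, and the rest follows from the completeness of the Wasserstein space over $Y$.
\end{proof}

The closed set $Y_\infty:=\supp\mu$ is almost surely preserved by the chain, because $P\,d(\cdot,Y_\infty)$ is continuous and vanishes $\mu$-a.e. We define
\[
\bar\tau(y):=\E_yT_1,\quad T:=\mu(\bar\tau),\quad \chi:=\sum_{k\ge0}P^k(\bar\tau-T),\quad m:=\tau-T+\chi(F)-\chi(y).
\]
Then $1/L\le T\le L$, the function $m$ is bounded by $C$ and $C$-Lipschitz in $(y,\omega)$, and
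\[
M_n:=\sum_{k=1}^nm(Y_{k-1},\omega_k)=T_n-nT+\chi(Y_n)-\chi(Y_0)
\]
is a martingale. We finally set
\[
V(y):=\E_yM_1^2,\qquad\sigma^2:=\mu(V),\qquad\hbox{so that}\quad\|V\|\le C,\quad\E_\mu M_n^2=n\sigma^2 .
\]

\subsection{The abstract theorem}
Below, $o(1)$ denotes a quantity which tends to $0$ with $\sigma$, uniformly over all models with given $L$ and $\theta$. With $\hat\Psi(z):=\int e^{-zt}\Psi(t,\cdot)\,dt$, we define
\[
I(\psi):=\frac{\mu(\hat\Psi(\lambda)/\phi)}T,\qquad
\mathcal R(t):=\sup_{\psi,\,y}\bigl|e^{-\lambda t}U_\psi(t,y)-I(\psi)\phi(y)\bigr| .
\]

\begin{theo}\label{th:abs}
Assume {\bf(H1)}--{\bf(H3)}.
\begin{itemize}
\item[\bf(1)] $D:=\lambda''(0)=\sigma^2/T^3$. This number vanishes if and only if $\lambda(\cdot)$ is affine, and if and only if all cycles have the same mean.
\item[\bf(2)] $\mathcal R\le C$, and if $D>0$ then $\mathcal R(t)\le CD^{-2}e^{-cDt}$.
\item[\bf(3)] If $D\le c$, there are $z\in\C$ and $0\ne u\in\Lip(Y)$ such that
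\[
\cL_zu=u,\qquad|z-\lambda-2\pi i/T|\le(2\pi^2+o(1))\,D .
\]
\item[\bf(4)] Assume {\bf(H4)} and let $\eps\in(0,1)$. If $0<D\le c(\eps,L,\theta)$, then $\mathcal R(t)=O(e^{-(2\pi^2-\eps)Dt})$.
\end{itemize}
\end{theo}

\begin{rem}\label{rem:abs}
{\bf(a)} The Poincar\'e inequality cannot be dropped. If $Y$ is a point and $\tau$ takes the two values $1$ and $\sqrt2$, then $D>0$, but non-real roots of $\cL_z1=1$ come arbitrarily close to the line $\re z=\lambda$.

{\bf(b)} Lipschitz continuity in $\omega$ cannot be replaced by H\"older continuity. Let $Y$ be a point, $\nu$ uniform on $[0,1]$ and $\tau-1$ the Cantor function. Then $\tau$ is a.s.\ dyadic, so $\cL_{z+2\pi i2^n}1\to\cL_z1$, and the same happens by Hurwitz's theorem.

{\bf(c)} Other rules of size control fit directly in this framework. For instance the adder with bounded increments is $F=(y+\omega)/2$, $\tau=\int_y^{y+\omega}dx/v(x)$, $g=2$.
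\end{rem}

\subsection{Twisted operators and low frequencies}
Set $Q_\zeta u(y):=\E_y[e^{-\zeta M_1}u(Y_1)]$. Then $Q^n_\zeta u(y)=\E_y[e^{-\zeta M_n}u(Y_n)]$ and
\begin{equation}\label{eq:conj}
\cL_{\lambda+\zeta}\,u=e^{-\zeta T}\,\phi\,e^{-\zeta\chi}\,Q_\zeta\bigl(e^{\zeta\chi}u/\phi\bigr).
\end{equation}
Both $M_k$ and the logarithm of the density of $\Pp_y$ are $C$-Lipschitz in $y$, uniformly in $k$. Therefore, for $|\re\zeta|\le1/k$,
\begin{equation}\label{eq:LY}
|Q_\zeta^ku|\le CP^k|u|,\qquad\Lip Q_\zeta^ku\le C\theta^k\Lip u+C_1\langle\im\zeta\rangle\,\bigl\|P^k|u|\bigr\|_\infty ,
\end{equation}
with $C_1=C_1(L,\theta)\ge1$. We introduce the norms
\[
\|u\|_b:=\max\Bigl(\|u\|_\infty,\ \frac{\Lip u}{4C_1\langle b\rangle}\Bigr),\qquad b\in\R .
\]
For $|a|\le1$ we have $\|Q_{ib}^k\|_b\le C$ and $\|Q_{a+ib}-Q_{ib}\|_b\le C|a|$. The multiplications in \eqref{eq:conj} with $\zeta=a+ib$ have norm at most $C$ for $\|\cdot\|_b$.

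By Lemma~\ref{lem:coup} and the perturbation theory of a simple isolated eigenvalue \cite{Kato}, for $|\zeta|\le c$ we have $Q_\zeta^n=\ell(\zeta)^n\Pi_\zeta+O(\rho^n)$. Here the eigenvalue $\ell$ and the rank one projector $\Pi_\zeta$ are holomorphic, with $\ell(0)=1$ and $\Pi_0=\Pi$. Thus $n\log\ell(\zeta)-\log\E_\mu e^{-\zeta M_n}$ stays bounded near $0$ as $n\to\infty$, which gives $\log\ell(\zeta)=\sigma^2\zeta^2/2+O(\zeta^3)$. For small real $\zeta$ we have $r(\lambda+\zeta)=e^{-\zeta T}\ell(\zeta)$. Hence $\lambda(\cdot)$ is analytic near $0$, and
\begin{equation}\label{eq:D}
\lambda'(0)=1/T,\qquad\lambda''(0)=\sigma^2/T^3 .
\end{equation}
Moreover there is $b_0=b_0(L,\theta)\in(0,1]$ such that $I-\cL_{\lambda+\zeta}$ is invertible for $0<|\zeta|\le2b_0$, with
\begin{equation}\label{eq:low}
\Bigl\|(I-\cL_{\lambda+\zeta})^{-1}u-\frac{\mu(u/\phi)}{T\zeta}\,\phi\Bigr\|\le C\|u\| .
\end{equation}

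\section{High frequency estimates}\label{sec:high}

In this section $p=2$ under {\bf(H3)}, or $p=2-1/L$ under {\bf(H4)}. Lebesgue norms are taken with respect to $\Pp_y$. For a function $\Phi(\omega_1,\dots,\omega_n)$, we denote by $\nabla_j$ the gradient in $\omega_j$ and we set $\Delta\Phi:=\E_y[\Phi\,|\,\omega_1]-\E_y\Phi$.

\begin{lem}\label{lem:infl}
If $\Phi$ is bounded and Lipschitz, then
$\|\Delta\Phi\|_{L^2}\le C\sum_{j=1}^n\rho^j\,\|\nabla_j\Phi\|_{L^p}$.
\end{lem}

\begin{proof}
Let $\nu_j$ denote integration in $\omega_j$ against $\nu$. By {\bf(D)}, the law of $\omega_j$ given the other coordinates is comparable to $\nu$. So \eqref{eq:PI} gives
\begin{equation}\label{eq:onej}
\|\Phi-\nu_j\Phi\|_{L^p}\le C\|\nabla_j\Phi\|_{L^p}.
\end{equation}
By {\bf(D)}, Minkowski's inequality and \eqref{eq:PI}, we also have
\[
\|\Delta(\Phi-\nu_1\Phi)\|_{L^2}\le C\,\E_y\|\Phi-\nu_1\Phi\|_{L^2(\nu(d\omega_1))}\le C\|\nabla_1\Phi\|_{L^p}.
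\]
It remains to treat $\Phi_1:=\nu_1\Phi$, a function of $(\omega_2,\dots,\omega_n)$. Its conditional expectation given $\omega_1$ is its mean along the chain issued from $F(y,\omega_1)$. We thus compare its means along two chains issued from arbitrary states.

Let $(\omega'_k)_{k\ge2}$ and $(\omega''_k)_{k\ge2}$ be their noises, coupled as in Lemma~\ref{lem:coup}, and set $\omega^{(j)}:=(\omega''_2,\dots,\omega''_j,\omega'_{j+1},\dots,\omega'_n)$. Given both sequences up to the index $j$, the tail $(\omega'_k)_{k>j}$ is the noise of a chain issued from some state. By {\bf(D)}, the law of $\omega^{(j)}$ is therefore at most $C$ times the law of $(\omega_2,\dots,\omega_n)$ under $\Pp_y$. The points $\omega^{(j-1)}$ and $\omega^{(j)}$ coincide unless $\omega_j'\ne\omega_j''$, and $\nu_j\Phi_1$ always takes the same value at both. H\"older's inequality yields
\[
\E\,|\Phi_1(\omega^{(j)})-\Phi_1(\omega^{(j-1)})|\le C\rho^{j(1-1/p)}\,\|\Phi_1-\nu_j\Phi_1\|_{L^p}.
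\]
Since $\Phi_1-\nu_j\Phi_1=\nu_1(\Phi-\nu_j\Phi)$, the last norm is at most $C\|\nabla_j\Phi\|_{L^p}$, by Jensen's inequality, {\bf(D)} and \eqref{eq:onej}. We sum over $j$ and recall that $p\ge3/2$.
\end{proof}

Let $|b|\ge b_0$, $\|u\|_b\le1$ and $n\ge1$. We set
\begin{equation}\label{def:Z}
u_k:=Q_{ib}^{n-k}u,\qquad Z_k:=e^{-ibM_k}u_k(Y_k),\qquad0\le k\le n .
\end{equation}
Then $\Lip u_k\le C|b|$, and $(Z_k)$ is a martingale in the unit disc with $Z_0=Q_{ib}^nu(y)$. The next lemma is the key estimate.

\begin{lem}\label{lem:wind}
If $|Z_0|\ge1/2$, then
\[
\min\bigl(V(y)^{p/2},\,|b|V(y)\bigr)\le CX,\qquad X:=\rho^n+\sum_{k=1}^n\rho^k\,\E_y|Z_k-Z_{k-1}|^2 .
\]
\end{lem}

\begin{proof}
\step1 We first split $M_n$. Let $W_k:=Z_k\bar Z_{k-1}/|Z_0|^2$. It depends only on $(Y_{k-1},\omega_k)$, and
\begin{equation}\label{eq:W}
|W_k-1|\le4|Z_k-Z_0|+4|Z_{k-1}-Z_0|,\qquad|\nabla_jW_k|\le C|b|\,\theta^{k-j}\one_{j\le k}.
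\end{equation}
Fix a real function $\Theta\in C_c^\infty(\C)$ equal to the principal argument on $\{|z-1|\le9/10\}$, and set
\[
\Phi:=M_n+\frac1b\sum_{k=1}^n\Theta(W_k),\qquad R_k:=\Theta(W_k)-\im W_k .
\]
The $\im W_k$ are martingale differences, so that
\begin{equation}\label{eq:split}
V(y)^{1/2}=\|\Delta M_n\|_{L^2}\le\|\Delta\Phi\|_{L^2}+\frac1{|b|}\|\im W_1\|_{L^2}+\frac1{|b|}\sum_{k=1}^n\|\Delta R_k\|_{L^2}.
\end{equation}
By orthogonality of the increments, $\sum_k\rho^k\,\E_y|Z_k-Z_0|^2\le CX$. In particular $\|\im W_1\|_{L^2}\le CX^{1/2}$.

\step2 We estimate $\Phi$. Let $\kappa$ be the first $k$ such that $|Z_k-Z_0|\ge1/10$, with $\kappa=n+1$ if there is none. We claim that
\begin{equation}\label{eq:grad}
|\nabla_j\Phi|\le C\theta^{(\kappa-j)_+}.
\end{equation}
Fix a point of $\Omega^n$, and freeze $\kappa$ at its value there. In a neighbourhood of this point, \eqref{eq:W} gives $\Theta(W_k)=\arg W_k$ for all $k<\kappa$. The product $W_1\cdots W_{\kappa-1}$ is a positive multiple of $Z_{\kappa-1}\bar Z_0$. Hence
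\[
bM_{\kappa-1}+\sum_{k<\kappa}\Theta(W_k)
\]
is, in that neighbourhood, a continuous determination of the argument of $u_{\kappa-1}(Y_{\kappa-1})\bar Z_0$. Since $|u_{\kappa-1}(Y_{\kappa-1})|\ge2/5$, its gradient in $\omega_j$ is at most $C|b|\theta^{\kappa-j}\one_{j<\kappa}$. Each remaining term $m(Y_{k-1},\omega_k)+\Theta(W_k)/b$ of $\Phi$, with $k\ge\kappa$, has gradient at most $C\theta^{k-j}\one_{j\le k}$. This proves \eqref{eq:grad}.

By Lemma~\ref{lem:infl} and Jensen's inequality, and after increasing $\rho$, we get $\|\Delta\Phi\|_{L^2}\le C(\E_y\rho^\kappa)^{1/p}$. Since $\Pp_y(\kappa=k)\le100\,\E_y|Z_k-Z_0|^2$ for $k\le n$, we conclude that $\|\Delta\Phi\|_{L^2}\le CX^{1/p}$.

\step3 We estimate the remainders. The function $\Theta(z)-\im z$ vanishes at $z=1$ together with its gradient. Hence
\[
|R_k|\le C|W_k-1|,\qquad|\nabla_jR_k|\le C|W_k-1|\,|b|\,\theta^{k-j}\one_{j\le k}.
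\]
We use the first bound directly and the second through Lemma~\ref{lem:infl}, and we obtain
\[
\|\Delta R_k\|_{L^2}\le C\min(1,|b|\rho^k)\,\|W_k-1\|_{L^2}\le C|b|^{1/2}\rho^{k/2}\|W_k-1\|_{L^2}.
\]
By \eqref{eq:W} and the Cauchy-Schwarz inequality, the sum over $k$ is at most $C|b|^{1/2}X^{1/2}$, after increasing $\rho$ once more. Thus \eqref{eq:split} becomes $V(y)^{1/2}\le CX^{1/p}+C(X/|b|)^{1/2}$, which is the claim.
\end{proof}

We now add up this estimate along a lineage. Define
\[
\bar V:=\sup_{Y_\infty}V,\qquad\varpi:=\sigma^2+2\sup_{y\in Y_\infty,\ j\ge1}\Bigl|\sum_{k=0}^{j-1}\bigl(P^kV(y)-\sigma^2\bigr)\Bigr|\le C .
\]
Under $\Pp_\mu$, the sum $\Sigma_N:=\sum_{i=0}^{N-1}V(Y_i)$ has mean $N\sigma^2$, and
\begin{equation}\label{eq:second}
\E_\mu\Sigma_N^2\le2\sum_{i=0}^{N-1}\mu\Bigl(V\sum_{k=0}^{N-1-i}P^kV\Bigr)\le(N\sigma^2)^2+N\sigma^2\varpi .
\end{equation}

\begin{prop}\label{prop:high}
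There is $l_0=l_0(L,\theta)$ with the following property. Let $N\ge1$, $l\ge l_0$ and $|b|\ge b_0$, and assume that $A:=N\sigma^2$ satisfies
\begin{equation}\label{eq:cond}
A\ge\varpi+\theta^{l/2},\qquad A\,\min\bigl((\bar V+\theta^{l/2})^{p/2-1},\,|b|\bigr)\ge b_0 .
\end{equation}
Then, with $n:=N+2l$, we have $\|Q_{ib}^n\|_b\le1-c$ and
\begin{equation}\label{eq:high}
\|(I-\cL_{\lambda+a+ib})^{-1}\|_b\le Cn\qquad\hbox{for }|a|\le c/n .
\end{equation}
\end{prop}

\begin{proof}
Fix $y\in Y$ and $\|u\|_b\le1$, and let $\mathcal I:=\{l,\dots,l+N-1\}$. By \eqref{eq:second} and the Paley-Zygmund inequality, there is $y'\in Y_\infty$ such that $\Pp_{y'}(\sum_{\mathcal I}V(Y_i)\ge A/2)\ge1/8$. The chains issued from $y$ and $y'$ and driven by the same noise are at distance at most $\theta^i$ at time $i$. For $l_0$ large, {\bf(D)} then gives
\[
\Pp_y\Bigl(\sum_{\mathcal I}V(Y_i)\ge A/4\Bigr)\ge c_1,\qquad V(Y_i)\le\bar V+\theta^{l/2}\quad\Pp_y\hbox{-a.s. for }i\in\mathcal I,
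\]
with $c_1=c_1(L,\theta)\in(0,1/8]$.

Let $\eps:=1-|Z_0|^2$, so that $\sum_k\E_y|Z_k-Z_{k-1}|^2\le\eps$. Suppose that $\eps\le c_1/32$. Then $|Z_0|\ge3/4$, and by Doob's inequality $\min_k|Z_k|\ge1/2$ outside an event of probability at most $16\eps\le c_1/2$. With \eqref{eq:cond}, this yields
\[
\E_y\sum_{i\in\mathcal I}\one_{|Z_i|\ge1/2}\min\bigl(V(Y_i)^{p/2},|b|V(Y_i)\bigr)\ge c_1b_0/8 .
\]
We apply Lemma~\ref{lem:wind} to the chain issued from $Y_i$, with $n-i$ steps, and sum over $i\in\mathcal I$. This bounds the left hand side by $C(\rho^l+\eps)$. For $l_0$ large we conclude that $\eps\ge c$ in all cases.

Hence $\|Q_{ib}^nu\|_\infty\le1-c$. By \eqref{eq:LY}, the Lipschitz part of $\|Q^n_{ib}u\|_b$ is at most $C\theta^n+1/4\le1/2$. This proves the first claim. The Neumann series then gives $\|(I-e^{-ibT}Q_{ib})^{-1}\|_b\le Cn$. This bound survives a perturbation of size $C|a|$ when $|a|\le c/n$, and \eqref{eq:high} follows from \eqref{eq:conj}.
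\end{proof}

\section{Bounded frequencies when the variance is small}\label{sec:bdd}

A small variance makes $m$ small only in mean square. Under {\bf(H4)} it is also small uniformly on $Y_\infty$.

\begin{lem}\label{lem:sup}
Under {\bf(H4)}, the numbers $\sup_{Y_\infty\times\Omega}|m|$, $\bar V$ and $\varpi$ are $o(1)$.
\end{lem}

\begin{proof}
Fix $(y,\omega)\in Y_\infty\times\Omega$, $\eps\in(0,1)$ and $k$ with $\theta^k\le\eps$. Since $\mu=\mu P^k$, some word $\bar\omega_1,\dots,\bar\omega_k$ leads from some state to within $\eps$ of $y$. Put $\bar\omega_{k+1}:=\omega$. With $\Pp_\mu$-probability at least $(\eps^L/C)^{k+1}$, each $\omega_j$ with $j\le k+1$ is within $\eps$ of $\bar\omega_j$. On this event $|m(Y_k,\omega_{k+1})-m(y,\omega)|\le C\eps$. Therefore
\[
|m(y,\omega)|\le C\eps+\sigma\,(C/\eps^L)^{(k+1)/2}.
\]
This proves the first two claims. The third follows from $\varpi\le\sigma^2+2\sum_k\min(\bar V,C\rho^k)$.
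\end{proof}

In the next lemma, the constants with index $B$ and the terms $o(1)$ may also depend on $B$.

\begin{lem}\label{lem:bdd}
Let $B\ge1$. There are $\sigma_B,a_B>0$ and $\rho_B<1$ such that the following holds if $\sigma\le\sigma_B$. On the rectangle $|\re\zeta|\le a_B$, $|\im\zeta|\le B+1$, the operator $Q_\zeta$ has a simple eigenvalue $\ell(\zeta)$, holomorphic in $\zeta$, with projector $\Pi_\zeta$, and
\begin{equation}\label{eq:bdd}
\|Q_\zeta^n-\ell(\zeta)^n\Pi_\zeta\|\le C_B\rho_B^n,\qquad|\log\ell|+|(\log\ell)'|\le C_B\sigma .
\end{equation}
Moreover, uniformly in $|b|\le B$,
\begin{align}
|\log\ell(ib)|&\le(b^2/2+o(1))\,\sigma^2,\label{eq:up}\\
\log|\ell(ib)|&=-(b^2/2+o(1))\,\sigma^2\qquad\hbox{under {\bf(H4)}}.\label{eq:exact}
\end{align}
\end{lem}

\begin{proof}
\step1 Let $k\ge1$, $|\re\zeta|\le1/k$ and $|\im\zeta|\le B+2$, and write $Q=Q_\zeta$. From \eqref{eq:LY}, Lemma~\ref{lem:coup} and $\E_\mu|M_k|\le\sqrt k\,\sigma$, we have
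\[
\|Q^ku\|\le C_B\bigl(\rho^k\|u\|+\mu(|u|)\bigr),\qquad\mu(|Q^ku-P^ku|)\le C_B\sqrt k\,\sigma\|u\|,
\]
with $C_B$ independent of $k$. Consequently the operator
\[
Q^{2k}-Q^k\Pi=Q^k(Q^k-P^k)+Q^k(P^k-\Pi)
\]
has norm at most $C_B(\rho^k+\sqrt k\sigma)$, and $|\mu(Q^k1)-1|\le C_B\sqrt k\sigma$. We fix $k$ large and then $\sigma_B$ small. Then $Q^{2k}$ is as close as we wish to the rank one projector $\Pi':=Q^k\Pi/\mu(Q^k1)$, whose norm is bounded independently of $k$.

By a Neumann series, the resolvent of $Q^{2k}$ is bounded by $C_B$ outside the discs of radius $1/4$ centred at $0$ and $1$. Its spectral projector $\Pi_\zeta$ for the second disc is close to $\Pi'$, and so has rank one. This projector is holomorphic in $\zeta$ and commutes with $Q$, so that $Q\Pi_\zeta=\ell(\zeta)\Pi_\zeta$. The first bound in \eqref{eq:bdd} follows with $\rho_B=4^{-1/(2k)}$.

The eigenfunction $u:=\Pi_\zeta1$ satisfies $\|u\|\le C_B$ and $|\mu(u)|\ge1/2$. Also
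\[
|(\ell-1)\mu(u)|=|\mu(Qu-Pu)|\le C_B\sigma .
\]
Cauchy's inequality then gives the second bound in \eqref{eq:bdd}, with $a_B=1/(2k)$.

\step2 We may assume $\sigma>0$. Let $\ell=\ell(ib)$, so that $|\ell|\le1$. We have
\[
\E_\mu e^{-ibM_n}=\ell^n\mu(\Pi_{ib}1)+O(\rho_B^n),\qquad|\E_\mu e^{-ibM_n}-1|\le b^2n\sigma^2/2 .
\]
For $n\le\lceil\sigma^{-1/2}\rceil$, both $\ell^n$ and $\E_\mu e^{-ibM_n}$ are $1+o(1)$. The largest such $n$ shows that $\mu(\Pi_{ib}1)=1+o(1)$. Hence
\begin{equation}\label{eq:char}
\sup_{n\ge0}|\E_\mu e^{-ibM_n}-\ell^n|=o(1).
\end{equation}
Fix $0<A\le1/(2B^2)$ and let $N:=\lfloor A/\sigma^2\rfloor$. For all $n\le N$ we get $|\ell^n-1|\le b^2A/2+o(1)<1/2$. Thus $N\log\ell$ is the principal logarithm of $\ell^N$, and
\[
N|\log\ell|\le-\log(1-b^2A/2)+o(1).
\]
Letting $\sigma\to0$ and then $A\to0$ gives \eqref{eq:up}.

Assume now {\bf(H4)}, and take any sequence of models with $\sigma\to0$. By Lemma~\ref{lem:sup} and \eqref{eq:second}, under $\Pp_\mu$ the increments of $M$ tend to $0$ uniformly, and the sum $\Sigma_N$ of their conditional variances tends to $A$ in probability. Under these two conditions, the martingale central limit theorem \cite[Chapter 3]{HH} states that $M_N$ converges in law to $\mathcal N(0,A)$. By \eqref{eq:char}, $\ell^N=e^{-b^2A/2}+o(1)$, which is \eqref{eq:exact}.
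\end{proof}

\section{Spectral mapping and proof of the abstract theorem}\label{sec:map}

The next lemma passes from the resolvent to the time variable without any loss on the rate.

\begin{lem}\label{lem:inv}
We have $\mathcal R\le C$. Let $a\in(0,1]$ and $R\ge1$. Assume that $I-\cL_z$ is invertible for $|\re z-\lambda|\le a$, $z\ne\lambda$, and that $\|(I-\cL_z)^{-1}\|_{\im z}\le R$ if moreover $|z-\lambda|\ge a$. Then
\[
\mathcal R(t)\le CR\,(1+t)\,e^{-at}.
\]
\end{lem}

\begin{proof}
Let $J_0(t):=\one_{[-1,L+1]}(t)$. By {\bf(H2)}, at most $C$ of the times $T_n$ fall in any interval of length $L+2$. Therefore
\begin{equation}\label{eq:count}
e^{-\lambda t}\,\cU J_0(t,y)\le C\,\E_y\sum_nJ_0(t-T_n)\le C .
\end{equation}
As $|\Psi|\le J_0$, this gives $\mathcal R\le C$.

Let $j$ be a smooth probability density supported in $[-1,1]$ and positive inside. Set $j_\eps:=j(\cdot/\eps)/\eps$ for $\eps\le1$. For $z$ in the strip and $b=\im z$, integration by parts in $t$ gives $\|\hat\Psi(z)\|_\infty\le C/\langle b\rangle$, while $\Lip\hat\Psi(z)\le C$. So $\|\hat\Psi(z)\|_b\le C/\langle b\rangle$. Also $|\hat\jmath(\eps z)|\le C\langle\eps b\rangle^{-2}$ and $\hat\jmath(\eps\lambda)=1+O(\eps)$.

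On the line $\re z=\lambda+a$, the Laplace transform of $U_\psi*j_\eps$ is $\hat\jmath(\eps z)(I-\cL_z)^{-1}\hat\Psi(z)$. We invert it and move the line to $\re z=\lambda-a$. The residue at $\lambda$ is given by \eqref{eq:low}, and we obtain
\[
|e^{-\lambda t}\,U_\psi*j_\eps-I(\psi)\phi|\le C\eps+CR\log(2/\eps)\,e^{-at}.
\]
Let $J:=\one_{[-\eps,\eps]}\le C\eps j_{2\eps}$. The same computation, with the constant function $1$ in place of $\hat\Psi(z)$, gives
\[
e^{-\lambda t}\,\cU J\le C\eps+CRe^{-at}.
\]
For each $\omega$, the integrand defining $\Psi$ is $1$-Lipschitz in $t$ apart from its jumps at $0$ and $\tau$. Since $g\ge1/L$, it follows that
\[
|\Psi-\Psi*j_\eps|\le\eps J_0+2J+2L\,\cK J .
\]
We apply the positive operator $\cU$, use $\cU\cK J\le\cU J$ and \eqref{eq:count}, and choose $\eps=e^{-t}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:abs}]
\step1 We prove (1). The formula for $D$ is \eqref{eq:D}. Suppose $\sigma=0$. By continuity $m=0$ on $Y_\infty\times\Omega$, and every map $F(\cdot,\omega)$ preserves $Y_\infty$. By {\bf(H1)} every cycle lies in $Y_\infty$, and hence has mean $T$.

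Suppose next that all cycles have the same mean $T'$. Every word has a fixed point, and $T_n$ is $C$-Lipschitz in $Y_0$. So $|T_n-nT'|\le C$ along every sequence. Then $r(z)=r(0)e^{-zT'}$ and $\lambda(\cdot)$ is affine, which in turn implies $D=0$.

\step2 We prove (2). Apply Proposition~\ref{prop:high} with $p=2$, $l=l_0$ and $N=\lceil(\varpi+1)/\sigma^2\rceil$. Then \eqref{eq:cond} holds for all $|b|\ge b_0$, and $n\le C/\sigma^2$. By \eqref{eq:high} and \eqref{eq:low}, Lemma~\ref{lem:inv} applies with $a=c\sigma^2$ and $R=C/\sigma^2$. We absorb the factor $1+t$ by halving $c$, at the cost of another factor $C/\sigma^2$.

\step3 We prove (3). Apply Lemma~\ref{lem:bdd} with $B=2\pi L$, and let $\zeta_0:=2\pi i/T$. For small $\sigma$, \eqref{eq:bdd} shows that $\zeta\mapsto\zeta_0+T^{-1}\log\ell(\zeta)$ maps a disc of fixed radius around $\zeta_0$ into itself, with Lipschitz constant $C\sigma$. By \eqref{eq:up}, its fixed point $\zeta_1$ satisfies
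\[
|\zeta_1-\zeta_0|\le\frac{|\log\ell(\zeta_0)|}{(1-C\sigma)T}\le(2\pi^2+o(1))\,D .
\]
Since $e^{-\zeta_1T}\ell(\zeta_1)=1$, we conclude by \eqref{eq:conj} with $z=\lambda+\zeta_1$.

\step4 We prove (4). Let $a:=(2\pi^2-\eps/2)D$. Fix $A_0\in(0,1)$ such that $c/(2A_0)\ge2\pi^2L^3$, where $c$ is the constant in \eqref{eq:high}. Set
\[
B:=1/A_0,\qquad N:=\lceil A_0/\sigma^2\rceil,\qquad l:=\lceil1/\sigma\rceil .
\]
Since $p<2$, Lemma~\ref{lem:sup} shows that \eqref{eq:cond} holds for all $|b|\ge B$ when $\sigma$ is small. Also $n\le2A_0/\sigma^2$, so that $a\le c/n$. Thus \eqref{eq:high} bounds $(I-\cL_{\lambda+\zeta})^{-1}$ for $|\re\zeta|\le a$, $|\im\zeta|\ge B$.

Let now $|\re\zeta|\le a$ and $b:=\im\zeta\in[-B,B]$, and suppose that $I-\cL_{\lambda+\zeta}$ is not invertible. By \eqref{eq:bdd}, for small $\sigma$ this forces $e^{\zeta T}=\ell(\zeta)$. Hence $\zeta T=2\pi ik+O(\sigma)$ for some $k\in\mathbb Z$. If $k=0$, then $\zeta=0$ by \eqref{eq:low}. If $k\ne0$, then $|b|\ge2\pi/T-o(1)$, and \eqref{eq:bdd} and \eqref{eq:exact} give
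\[
\re\zeta=\frac{\log|\ell(ib)|}T+O(\sigma^3)\le-(2\pi^2-o(1))D<-a ,
\]
a contradiction. By continuity, the inverse is bounded on the part of this rectangle where $|\zeta|\ge a$. So Lemma~\ref{lem:inv} applies with some finite $R$, and (4) follows.
\end{proof}

\section{Spectral gap for the growth-fragmentation equations}\label{sec:GF}

\begin{proof}[Proof of Theorem~\ref{th:GF}]
\step1 We construct the noise. Let $\Gamma(x):=\int_{x_*}^x\beta$, which is a convex increasing bijection from $[x_1,1)$ to $\R_+$. Let $\nu_0$ be the probability on $[x_1,1]$ with density $\beta e^{-\Gamma}$, and let $x_m$ be its median. Monotonicity of $\beta$ gives $\Gamma\le\beta$, and therefore
\[
1-e^{-\Gamma}\le\Gamma\le2\beta e^{-\Gamma}\ \hbox{ on }[x_1,x_m],\qquad e^{-\Gamma}\le2\beta e^{-\Gamma}\ \hbox{ on }[x_m,1).
\]
By Fubini's theorem, $\int|h-h(x_m)|\,d\nu_0\le2\int|h'|\,d\nu_0$. Applied to $(h-h(x_m))^2$, this gives the Poincar\'e inequality for $\nu_0$ with constant $4$. By tensorization, $\nu:=\nu_0\otimes\wp$ satisfies {\bf(H3)} on $\Omega:=[x_1,1]\times H$. For $\omega=(\omega^0,\eta)$, we define the division size
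\[
X(x,\omega):=\Gamma^{-1}\bigl(\Gamma(x)+\Gamma(\omega^0)\bigr),
\]
with $X=1$ if $\omega^0=1$. The Lipschitz coefficients are extended to $x=1$ by continuity. By convexity of $\Gamma$, the function $X$ is $1$-Lipschitz in $x$ and in $\omega^0$. Its law under $\nu$ has density $\beta(x')e^{\Gamma(x)-\Gamma(x')}\one_{x'>x}$.

Under {\bf(A5)}, $\omega^0$ is an $L$-Lipschitz function of a uniform variable, and we take $\Omega=[0,1]^{j+1}$ instead. The Sobolev-Poincar\'e inequality on this cube gives {\bf(H4)}, with a larger constant $L$.

\step2 We check {\bf(H1)} and {\bf(H2)}. For $y=(x,\xi)\in E$, write $\xi_X:=\xi(X;x,\xi)$ and set
\[
\tau:=\int_x^X\frac{dx'}v,\qquad F:=\bigl(q(\eta)X,\ G(X,\xi_X,\eta)\bigr),
\]
\[
g:=2\bigl(1+\alpha(X,\xi_X)\bigr)\exp\Bigl(-\int_x^X\bigl(\beta\alpha+\frac\delta v\bigr)dx'\Bigr),
\]
the integrals being taken along the characteristic. The division rate per unit size is $\beta(1+\alpha)$, so $(g,\tau,F)$ describes exactly the expected daughters of a cell in the state $y$.

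By {\bf(A1)}--{\bf(A3)} and Gronwall's lemma, $\tau$ and $\log g$ are bounded by $C$, the three maps are $C$-Lipschitz in $y\in E$, and $\tau$ and $F$ are $C$-Lipschitz in $\omega$. The map $F$ takes its values in $Y:=[x_*,\sup q]\times\Xi$. Each division removes at least $(1-\theta)x_*$ from the size, so $LT_n\ge n(1-\theta)x_*-1$.

Consider two points of $Y$ whose components are at distances $d_x$ and $d_\xi$. By {\bf(A4)}, the components of their images are at distances at most $\theta d_x$ and $\theta d_\xi+C_2d_x$, with $C_2=C_2(L,\theta)\ge1$. Hence $F$ is a contraction of ratio $(1+\theta)/2$ for the metric $d_x+(1-\theta)d_\xi/(2C_2)$. After rescaling this metric, {\bf(H1)}--{\bf(H3)} hold with constants depending only on $L$ and $\theta$.

\step3 We return to the semigroup. Let $\psi_0$ be bounded by $1$ and $1$-Lipschitz on $E$. Let $y_t=(x_t,\xi_t)$ be the characteristic issued from $y$, stopped at size $1$, and set
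\[
\psi(t,y):=\psi_0(y_t)\exp\Bigl(-\int_x^{x_t}\bigl(\beta\alpha+\frac\delta v\bigr)dx'\Bigr).
\]
Then $\psi/C$ is an observable, and $\Psi(t,y)=\langle S_\cB(t)\delta_y,\psi_0\rangle$ for $t\ge0$. The Dyson-Phillips series therefore reads
\[
\langle S_\Lambda(t)\delta_y,\psi_0\rangle=U_\psi(t,y),\qquad y\in E,\quad t\ge0 .
\]
We define the positive measure $f_\infty$ by $\langle f_\infty,\psi_0\rangle:=I(\psi)$, and we extend $\phi$ to $E$ by $\phi:=\cL_\lambda\phi$. For $t\ge C$ we have $U_\psi=\cK U_\psi$, and the right hand side involves only states in $Y$. So the bounds (2) and (4) of Theorem~\ref{th:abs} hold for $\mathcal E$ in place of $\mathcal R$.

Next, suppose that $\cL_zu=u$ on $Y$, and extend $u$ to a Lipschitz function on $E$ by the same formula. Splitting the integral $\cL_zu$ according to whether $\tau>t$ or $\tau\le t$, we see that $e^{zt}u(y)\one_{t\ge0}$ solves \eqref{eq:ren} with $\psi_0=u$. By uniqueness,
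\begin{equation}\label{eq:mode}
\langle S_\Lambda(t)f_0,u\rangle=e^{zt}\langle f_0,u\rangle .
\end{equation}
The same identity holds with $e^sg$ in place of $g$ and the corresponding positive eigenfunction, which is bounded above and below. It shows that the function $\lambda(s)$ of Section~\ref{sec:abs} is the Malthus exponent of $\cB+e^s\cA$.

\step4 We conclude. If $D>0$, Step 3 gives the estimate on $\mathcal E$ in (2) and $\gamma\ge cD$. Under {\bf(A5)} it also gives $\gamma\ge(2\pi^2-\eps)D$ for small $D$.

If $D\le c$, we apply \eqref{eq:mode} to the pair $(z,u)$ of Theorem~\ref{th:abs}-(3), with a Dirac mass $f_0$ at a point where $u\ne0$. Since $\im z\ne0$, the function $e^{(z-\lambda)t}$ cannot converge faster than its modulus decays. Hence
\[
\gamma\le\lambda-\re z\le(2\pi^2+o(1))\,D .
\]
For $D>c$ the bound $\min(\gamma,1)\le CD$ is trivial. Since $D\le C$ in all cases, this proves (2) and (3).

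Finally, if $D=0$ then $z=\lambda+2\pi i/T$, and \eqref{eq:mode} shows that (d) fails. Thus (a), (d) and (e) are equivalent. They are equivalent to (b) and (c) by Theorem~\ref{th:abs}-(1).
\end{proof}

\end{document}
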